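\documentclass[12pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Op}{\mathcal{O}}
\newcommand{\down}{{\downarrow}}
\newcommand{\cl}{{\sf cl}}
\newcommand{\Int}{{\sf int}}
\newcommand{\RO}{{\sf RO}}
\newcommand{\st}{{\sf st}}
\newcommand{\rk}{{\sf rk}}
\newcommand{\dom}{{\sf dom}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title{When is a normal frame paracompact: Dowker and Moore counterexamples in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the pointfree forms of the normal Moore space problem, of Rudin's $\sigma$-disjoint base problem, and of the problem of finding a Dowker space of weight $\aleph_1$. The following are theorems of ZFC:
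\begin{itemize}
\item There is a collectionwise normal frame of weight $\aleph_1$ that has a $\sigma$-disjoint base and is not countably paracompact.
\item There is a normal Moore frame of weight $\cont$ that is not metrizable.
\item There is a countably paracompact Moore frame that is not normal.
\end{itemize}
We also extend Bing's metrization criterion to frames, and show that consistently $\cont$ is large and every normal Moore frame of weight less than $\cont$ is metrizable.
\end{abstract}

\maketitle

\section{Introduction}

Paracompactness and metrizability were among the first properties to be studied in pointfree topology \cite{Isb72,DS75}. Metrizable frames are paracompact and collectionwise normal, and most of the classical metrization theorems remain true for them \cite{Isb72,Pul84,Sun89,BP98}. For spaces, the questions about normality that these theorems leave open have turned out to be largely set-theoretic. In this paper we show that for frames several of them can be decided in ZFC.

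To state the questions, we recall that a \emph{Dowker space} is a normal Hausdorff space that is not countably paracompact. A base is \emph{$\sigma$-disjoint} if it is a countable union of pairwise disjoint families. A \emph{development} of a space is a sequence of open covers such that the stars of each point form a neighborhood base at that point, and a \emph{Moore space} is a regular $T_1$-space with a development. The results closest to ours are the following.
\begin{itemize}
\item Rudin \cite{Rud71} constructed a Dowker space in ZFC. Smaller ZFC examples have cardinality $\cont$ \cite{Bal96}, $\aleph_{\omega+1}$ \cite{KS98}, and, very recently, $\aleph_2$ \cite{DP26}. Examples of weight $\aleph_1$, the least possible, are known under additional axioms; see \cite{dC76,Rud84}.
\item Nagami \cite{Nag55} asked whether a normal space is paracompact provided each open cover has a $\sigma$-disjoint open refinement. Balogh \cite{Bal98} gave a ZFC counterexample. The sharper question, whether a normal space with a $\sigma$-disjoint base is paracompact, appears in Rudin's lists \cite{Rud84,Rud90}. We know of no published answer.
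\item Jones \cite{Jon37} asked whether every normal Moore space is metrizable, and Bing \cite{Bin51} proved that collectionwise normal Moore spaces are. Nyikos \cite{Nyi80} derived a positive answer from the product measure extension axiom (PMEA), which is consistent relative to a strongly compact cardinal. Fleissner \cite{Fle82} gave a counterexample under CH, and showed that a positive answer yields an inner model with a measurable cardinal.
\item Wage \cite{Wag76} obtained consistent examples of countably paracompact Moore spaces that are not normal. Burke \cite{Bur84} proved that there are none under PMEA.
\end{itemize}

These questions were posed for spaces, and we have not found them treated for frames. We answer them for frames. Our examples are not spatial, and we make no claim about the cases that remain open for spaces.

We first construct a regular, collectionwise normal frame of weight $\aleph_1$ that has a $\sigma$-disjoint base and is not countably paracompact (Theorem~\ref{thm: Dowker}). It is obtained from a non-normal space with countably many levels by replacing each level with its smallest dense sublocale. As in de Caux's space \cite{dC76}, normality comes from the fact that two unbounded closed sets always meet. De Caux secures this with the principle $\clubsuit$. Here it follows from the levels being boolean.

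We next define Moore frames, in such a way that the frame of opens of a $T_1$-space is Moore iff the space is, and prove that Bing's criterion holds for them. We then construct a normal Moore frame of weight $\cont$ that is not metrizable (Theorem~\ref{thm: Moore}). The construction uses the entwined pairs of Navy and Fleissner \cite{Nav81,Fle82,Fle84} and the separating device of Bing's Example~G \cite{Bin51}. The role of CH is taken over by a variant of the locale of surjections from $\omega$ onto an uncountable set \cite[Ex.~C1.2.8]{Joh02}. By doubling the example in the manner of Wage \cite{Wag76}, we obtain a countably paracompact Moore frame that is not normal (Theorem~\ref{thm: Wage}). By the theorems of Nyikos and Burke, neither result can be proved in ZFC for spaces, unless strongly compact cardinals are inconsistent.

Finally, we adapt a forcing argument of Dow, Tall, and Weiss \cite{DTW90} to show that the weight $\cont$ cannot be lowered, even when $\cont$ is large (Corollary~\ref{cor: sharp}).

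\section{Frames, covers, and normality} \label{sec: prelim}

In this section we fix terminology and prove three elementary lemmas. We refer to \cite{PP12} for frames and to \cite{Kun80} for set theory.

Let $L$ be a frame. We write $a^*$ for the pseudocomplement of $a$, and $b\prec a$ if $b^*\vee a=1$. We say that $a$ \emph{meets} $b$ if $a\wedge b\ne 0$. The frame $\down a$ represents the open sublocale given by $a$. A \emph{base} is a join-dense subset of $L$, and the \emph{weight} of $L$ is the least size of a base. The frame $L$ is \emph{regular} if $a=\bigvee\{b\mid b\prec a\}$ for each $a$, and \emph{zero-dimensional} if the complemented elements form a base. Zero-dimensional frames are regular.

A \emph{cover} is a subset of $L$ with join $1$. A cover $D$ \emph{refines} a cover $C$ if each member of $D$ is below a member of $C$. A family $(x_i)$ is \emph{disjoint} if $x_i\wedge x_j=0$ for $i\ne j$. It is \emph{discrete} if there is a cover each member of which meets $x_i$ for at most one $i$. \emph{Locally finite} and \emph{locally countable} families are defined in the same way. The frame $L$ is \emph{$($countably$)$ paracompact} if each (countable) cover is refined by a locally finite cover.

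\begin{definition}
Let $L$ be a frame.
\begin{enumerate}
\item $L$ is \emph{normal} if $a\vee b=1$ implies that there are $u,v$ with $u\wedge v=0$ and $a\vee u=b\vee v=1$. It is \emph{perfectly normal} if, in addition, each $a$ is a countable join of elements $b\prec a$.
\item A family $(f_i)_{i\in I}$ is \emph{co-discrete} if there is a cover each member of which is below $f_i$ for all but at most one $i$.
\item $L$ is \emph{collectionwise normal} if for each co-discrete family $(f_i)$ there is a discrete family $(u_i)$ with $u_i\vee f_i=1$ for all $i$ \cite{Pul84}.
\end{enumerate}
\end{definition}

In a space, co-discrete families are the complements of discrete families of closed sets. Collectionwise normal frames are normal. If $(f_i)_{i\in I}$ is co-discrete and $J\subseteq I$, then each member of a witnessing cover is below one of the two meets in the following equation, and so
\begin{equation} \label{eq: split}
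\bigwedge_{i\in J}f_i\ \vee\bigwedge_{i\in I\setminus J}f_i=1.
\end{equation}

A frame is \emph{metrizable} if it admits a uniformity with a countable basis \cite{Isb72}. We will use the following known results.

\begin{theorem} \label{thm: known}
$($\cite{Isb72,Pul84}; see also \cite{BP98}$)$
\begin{enumerate}
\item A frame is metrizable iff it is regular and has a base that is a countable union of discrete families.
\item Each metrizable frame is collectionwise normal.
\end{enumerate}
\end{theorem}

By (1), if $\down a$ is metrizable and $b\le a$, then $\down b$ is metrizable. Also, if $(a_i)$ is disjoint and each $\down a_i$ is metrizable, then so is $\down\bigvee a_i$.

\begin{lemma} \label{lem: disjoint}
Let $L$ be normal and $(f_i)$ co-discrete. If there is a disjoint family $(v_i)$ with $v_i\vee f_i=1$ for all $i$, then there is a discrete family with the same property.
\end{lemma}

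\begin{proof}
Put $v=\bigvee v_i$ and $f=\bigwedge f_i$. If $c\le f_j$ for all $j\ne i$, then $c=(c\wedge v_i)\vee(c\wedge f_i)\le v\vee f$. Therefore, $v\vee f=1$. Choose $w,w'$ with $w\wedge w'=0$ and $w\vee f=w'\vee v=1$. Then $(v_i\wedge w)\vee f_i=1$, and the cover consisting of $w'$ and the $v_i$ shows that $(v_i\wedge w)$ is discrete.
\end{proof}

\begin{lemma} \label{lem: clopen}
Suppose that each element of $L$ is a countable join of complemented elements. Then each countable cover is refined by a disjoint cover, and $L$ is zero-dimensional and perfectly normal.
\end{lemma}

\begin{proof}
A countable cover is refined by a cover $\{c_n\mid n<\omega\}$ of complemented elements, and hence by the disjoint cover of the elements $p_n=c_n\wedge\bigwedge_{k<n}c_k^*$. If the given cover is $\{a,b\}$, let $u$ be the join of the $p_n$ that are below $b$, and $v$ the join of the others. Then $u\wedge v=0$ and $a\vee u=b\vee v=1$, so $L$ is normal. The rest is clear.
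\end{proof}

\begin{lemma} \label{lem: shrink}
If $L$ is countably paracompact and $w_0\le w_1\le\cdots$ is a cover, then there is a cover $\{v_n\mid n<\omega\}$ with $v_n\prec w_n$.
\end{lemma}

\begin{proof}
Let $R$ be a locally finite cover refining $\{w_n\}$, with witnessing cover $C$. Let $v_n$ be the join of those $c\in C$ such that every member of $R$ meeting $c$ is below $w_n$. Each $c\in C$ is below some $v_n$, so the $v_n$ form a cover. Each member of $R$ is below $w_n$ or below $v_n^*$, so $v_n\prec w_n$.
\end{proof}

\section{A Dowker frame and the problems of Rudin} \label{sec: Dowker}

In this section we construct a normal frame of weight $\aleph_1$ with a $\sigma$-disjoint base that is not countably paracompact. We begin with a space.

For $m<\omega$, let $Y_m$ be the set of strictly increasing functions from the set of integers $[m,\omega)$ to $\omega_1\setminus\{0\}$. Put $Y=\bigcup_m Y_m$. For $y\in Y_m$ we write $\ell(y)=m$ and $\rho(y)=y(m)$. A \emph{stem} is a strictly increasing function $s$ from a set of integers $[j,n]$, where $j\le n<\omega$, to $\omega_1\setminus\{0\}$. For such an $s$ and $\gamma<s(j)$, put
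\[
B(s,\gamma)=\{y\in Y\mid s\subseteq y \mbox{ and } \rho(y)>\gamma\}.
\]
Each $y\in B(s,\gamma)$ satisfies $\ell(y)\le j$ and $B(y\res[\ell(y),n],\gamma)\subseteq B(s,\gamma)$. Therefore, the sets $B(s,\gamma)$ form a base of a topology on $Y$, and a neighborhood base at $y\in Y_j$ is given by the sets $B(y\res[j,n],\gamma)$ with $n\ge j$ and $\gamma<\rho(y)$. The subspace $Y_m$ has as a base the nonempty sets
\[
[s]=\{y\in Y_m\mid s\subseteq y\},\quad\mbox{where } \dom\, s=[m,n].
\]
We will use the open sets $W_n=\bigcup_{m\le n}Y_m$ and the sets
\[
R_\gamma=\{y\mid\rho(y)\le\gamma\},\qquad E(j,\beta)=\{y\in W_j\mid y(j)=\beta\}.
\]

\begin{lemma} \label{lem: clopen sets}
The sets $R_\gamma$, $E(j,\beta)$, and $B(s,\gamma)$ are clopen.
\end{lemma}

\begin{proof}
Let $y\in Y_i$. If $\rho(y)\le\gamma$, then $B(y\res\{i\},0)\subseteq R_\gamma$, and otherwise $B(y\res\{i\},\gamma)$ misses $R_\gamma$. Thus, $R_\gamma$ is clopen.

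If $i\le j$, then $B(y\res[i,j],0)$ is contained in $E(j,\beta)$ or misses it, according to the value of $y(j)$. Suppose $i>j$. If $y(i)\le\beta$, then $B(y\res\{i\},0)$ misses $E(j,\beta)$ because members of $Y$ are strictly increasing. If $y(i)>\beta$, then $B(y\res\{i\},\beta)$ misses $E(j,\beta)$. Thus, $E(j,\beta)$ is clopen.

Finally, $B(s,\gamma)=\bigcap\{E(i,s(i))\mid i\in\dom\, s\}\setminus R_\gamma$.
\end{proof}

Let $\RO(Y_m)$ be the boolean frame of regular open subsets of $Y_m$. The map
\[
h:\Op Y\to\prod_{m<\omega}\RO(Y_m),\qquad h(U)=\big(\Int_{Y_m}\cl_{Y_m}(U\cap Y_m)\big)_{m<\omega}
\]
is a frame homomorphism.

\begin{definition}
Let $K$ be the image of $h$. Put $r_\gamma=h(R_\gamma)$ and $w_n=h(W_n)$. We call $a\in K$ \emph{bounded} if $a\le r_\gamma$ for some $\gamma<\omega_1$, and \emph{cobounded} if $a\vee r_\gamma=1$ for some $\gamma<\omega_1$.
\end{definition}

In terms of sublocales, $K$ is the join of the booleanizations of the subspaces $Y_m$. Note that $h(U)=1$ iff $U\cap Y_m$ is dense in $Y_m$ for every $m$, and that $h(U)=0$ iff $U=\varnothing$. As an onto frame homomorphism, $h:\Op Y\to K$ preserves bases, complemented elements, and disjoint and discrete families.

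\begin{lemma} \label{lem: K base}
The frame $K$ is zero-dimensional and has a $\sigma$-disjoint base of size at most $\aleph_1$. If $a$ is bounded, then $\down a$ is metrizable.
\end{lemma}

\begin{proof}
There are $\aleph_1$ sets $B(s,\gamma)$, and they are clopen. For $0<\beta<\omega_1$, write $\beta=\{\gamma_k(\beta)\mid k<\omega\}$. For fixed $j,n,k$, the sets $B(s,\gamma_k(s(j)))$ with $\dom\, s=[j,n]$ are pairwise disjoint. This gives the first statement.

For the second, it is enough to consider $a=r_\delta$. The sets $B(s,\gamma)$ whose stem has first value at most $\delta$ form a base of $R_\delta$. Fix $j\le n$ and $\gamma<\beta\le\delta$. The sets $B(s,\gamma)$ with $\dom\, s=[j,n]$ and $s(j)=\beta$ partition the clopen set $E(j,\beta)\setminus R_\gamma$, so they form a discrete family. There are countably many choices of $j,n,\gamma,\beta$, so Theorem~\ref{thm: known}(1) applies.
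\end{proof}

For a closed unbounded set $C\subseteq\omega_1$ and $n<\omega$, put
\[
U(C,n)=W_n\cup\{y\in Y\mid\rho(y)\notin C\}.
\]

\begin{lemma} \label{lem: UCn}
The set $U(C,n)$ is open, the frame $\down h(U(C,n))$ is metrizable, and $h(U(C,n))$ is not cobounded.
\end{lemma}

\begin{proof}
Partition $\omega_1$ into the singletons of $C$ and the maximal intervals of $\omega_1\setminus C$. Each piece is bounded in $\omega_1$. For $y\in Y$, put $\theta(y)=y(\max\{n,\ell(y)\})$, and let $P(y)$ be the piece containing $\theta(y)$.

Let $y\in U(C,n)$ and $j=\ell(y)$. If $j\le n$, then $B(y\res[j,n],0)$ is contained in $W_n$ and $\theta$ is constant on it. If $j>n$, then $\rho(y)\notin C$, so there is $\gamma<\rho(y)$ such that $(\gamma,\rho(y)]$ misses $C$. Each $z\in B(y\res\{j\},\gamma)$ satisfies $\gamma<\rho(z)\le\theta(z)\le\rho(y)$, so $z\in U(C,n)$ and $P(z)=P(y)$. Thus, $U(C,n)$ is the disjoint union of the fibers of $P$ on it, and these are open. Since $\rho\le\theta$, each fiber lies in some $R_\delta$. Metrizability now follows from Lemma~\ref{lem: K base}.

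Given $\gamma$, pick $\beta\in C$ with $\beta>\gamma$. Then $U(C,n)\cup R_\gamma$ misses the nonempty open subset $\{y\in Y_{n+1}\mid\rho(y)=\beta\}$ of $Y_{n+1}$. Therefore, $h(U(C,n))\vee r_\gamma\ne1$.
\end{proof}

The next lemma is where we use that the levels of $K$ are boolean.

\begin{lemma} \label{lem: dichotomy}
If $a\in K$ is not cobounded, then $a\le h(U(C,n))$ for some $C$ and $n$. Consequently, $\down a$ is metrizable, and the join of two elements that are not cobounded is not cobounded.
\end{lemma}

\begin{proof}
Let $a=h(U)$. For each $\alpha<\omega_1$ we have $h(U\cup R_\alpha)\ne1$, so there is a stem $s_\alpha$ such that $[s_\alpha]$ misses $U\cup R_\alpha$. In particular, all values of $s_\alpha$ exceed $\alpha$. There is an uncountable $A\subseteq\omega_1$ such that the $s_\alpha$ with $\alpha\in A$ have the same domain $[m,n]$. Let $C$ be the set of limit ordinals $\beta<\omega_1$ such that for each $\gamma<\beta$ there is $\alpha\in A$ with the range of $s_\alpha$ contained in $(\gamma,\beta)$. Then $C$ is closed and unbounded.

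We show that $U\subseteq U(C,n)$. Otherwise there is $y\in U$ with $j=\ell(y)>n$ and $\beta=\rho(y)\in C$. Take a basic neighborhood $B(y\res[j,n'],\gamma)\subseteq U$, and $\alpha\in A$ with the range of $s_\alpha$ contained in $(\gamma,\beta)$. Since $\beta$ is a limit ordinal, there is $z\in Y_m$ extending both $s_\alpha$ and $y$. Then $z\in[s_\alpha]\cap U$, a contradiction.

The consequences follow from Lemma~\ref{lem: UCn}, because
\[
U(C,n)\cup U(C',n')\subseteq U(C\cap C',\max\{n,n'\}). \qedhere
\]
\end{proof}

\begin{theorem} \label{thm: Dowker}
The frame $K$ has the following properties.
\begin{enumerate}
\item $K$ is zero-dimensional, has weight $\aleph_1$, and has a $\sigma$-disjoint base.
\item $\{w_n\mid n<\omega\}$ is a cover, and each $\down w_n$ is metrizable.
\item $\down a$ is collectionwise normal for every $a\in K$. In particular, $K$ is collectionwise normal.
\item $K$ is not countably paracompact.
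\end{enumerate}
\end{theorem}

\begin{proof}
(1). Apply Lemma~\ref{lem: K base}. The weight is not countable since the elements $h(E(0,\beta))$, for $0<\beta<\omega_1$, are nonzero and disjoint.

(2). This follows from Lemma~\ref{lem: UCn} since $W_n\subseteq U(C,n)$.

(3). If $a$ is not cobounded, apply Lemma~\ref{lem: dichotomy} and Theorem~\ref{thm: known}(2). Suppose $a$ is cobounded, and let $(f_i)_{i\in I}$ be co-discrete in $\down a$. The sets $I_\gamma=\{i\mid f_i\vee r_\gamma\ne1\}$ decrease as $\gamma$ increases. We claim that some $I_\gamma$ has at most one element.

Suppose not. Then there is $J\subseteq I$ such that both $J$ and $I\setminus J$ intersect every $I_\gamma$. This is clear if $I_\infty=\bigcap_\gamma I_\gamma$ has at least two elements. Otherwise we choose distinct $i_\xi\in I_\xi\setminus I_\infty$ by recursion on $\xi<\omega_1$, using that the countably many earlier choices all lie outside some $I_\gamma$. We then let $J$ consist of the $i_\xi$ with $\xi$ even. Now neither $\bigwedge_{i\in J}f_i$ nor $\bigwedge_{i\notin J}f_i$ is cobounded, while their join is $a$ by (\ref{eq: split}) applied in $\down a$. This contradicts Lemma~\ref{lem: dichotomy}.

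Thus, there are $\gamma$ and $i_0$ such that $r_\gamma^*\le a$ and $r_\gamma^*\le f_i$ for all $i\ne i_0$. The family $(f_i\wedge r_\gamma)$ is co-discrete in the metrizable frame $\down(a\wedge r_\gamma)$. So this frame has a discrete family $(u_i)$ with $u_i\vee(f_i\wedge r_\gamma)=a\wedge r_\gamma$. Replace $u_{i_0}$ by $u_{i_0}\vee r_\gamma^*$. The resulting family is discrete in $\down a$ and satisfies $u_i\vee f_i=a$ for all $i$.

(4). Suppose $v_n\prec w_n$ for each $n$. Since $v_n^*\vee w_n=1$ and $w_n$ is not cobounded, $v_n^*$ is cobounded by Lemma~\ref{lem: dichotomy}. Therefore, $v_n$ is bounded. Thus, $\bigvee_n v_n\le r_\gamma\ne1$ for some $\gamma<\omega_1$, and Lemma~\ref{lem: shrink} applies.
\end{proof}

The weight is as small as possible, since a regular frame with a countable base is metrizable. The following example shows that the passage from $\Op Y$ to $K$ cannot be omitted.

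\begin{example}
The space $Y$ is not normal. To see this, let
\[
Z=\{y\in Y_0\mid y(i+1)=y(i)+1 \mbox{ for all } i\}.
\]
Then $Z$ is closed in $Y_0$. Let $z\in Y_j$ with $j>0$. If $\rho(z)$ is a limit ordinal, then $B(z\res\{j\},0)$ misses $Z$, and if $\rho(z)=\gamma+1$, then $B(z\res\{j\},\gamma)$ misses $Z$. So $Z$ is closed in $Y$ and contained in the open set $W_0$. If $V$ is open and $Z\subseteq V\subseteq\cl\, V\subseteq W_0$, then $h(V)\prec w_0$, so $h(V)$ is bounded by the proof of Theorem~\ref{thm: Dowker}(4). This is impossible, as $V\setminus R_\gamma$ is a nonempty open set for each $\gamma$.
\end{example}

\section{Developments and the theorem of Bing} \label{sec: Bing}

The usual definition of a development refers to stars of points. In this section we give an equivalent definition that does not, and prove Bing's criterion for frames.

\begin{definition}
A sequence $(C_n)_{n<\omega}$ of covers of a frame $L$ is a \emph{development} if $\bigcup_n D_n$ is a base whenever each $D_n$ is a cover refining $C_n$. A \emph{Moore frame} is a regular frame with a development.
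\end{definition}

Given the sequence $(C_n)$ and $a\in L$, put $\st_n(a)=\bigvee\{c\in C_n\mid c\not\le a\}$. This is the star of the closed complement of $a$. Clearly $a\vee\st_n(a)=1$.

\begin{lemma} \label{lem: development}
For a sequence $(C_n)$ of covers of $L$, the following conditions are equivalent.
\begin{enumerate}
\item $(C_n)$ is a development.
\item For all $a,y\in L$, if $y\vee\st_n(a)=1$ for every $n$, then $a\le y$.
\end{enumerate}
If $L=\Op S$ for a $T_1$-space $S$, then they hold iff $(C_n)$ is a development of $S$ in the classical sense.
\end{lemma}

\begin{proof}
(1) $\Rightarrow$ (2). Suppose $y\vee\st_n(a)=1$ for every $n$. Then
\[
D_n=\{c\in C_n\mid c\not\le a\}\cup\{c\wedge y\mid c\in C_n,\ c\le a\}
\]
is a cover refining $C_n$. Each member of the base $\bigcup_n D_n$ that is below $a$ is below $y$. Thus, $a\le y$.

(2) $\Rightarrow$ (1). Let $D_n$ be a cover refining $C_n$, and let $y$ be the join of the members of $\bigcup_nD_n$ below $a$. Each member of $D_n$ is below $y$ or below $\st_n(a)$. Therefore, $y\vee\st_n(a)=1$ for every $n$, and so $y=a$.

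Now let $U$ be open in a $T_1$-space $S$. A point lies outside $\st_n(U)$ iff its star with respect to $C_n$ is contained in $U$. Let $P\subseteq U$ be the set of points for which this happens for some $n$. Condition (2) says that every open set containing $P$ contains $U$. Since $S$ is $T_1$, this means that $P=U$.
\end{proof}

\begin{remark} \label{rem: admissible}
A sequence of covers is \emph{admissible} if each $a$ is the join of those $b$ for which there is $n$ such that all members of $C_n$ meeting $b$ are below $a$. For such $b$ and $n$ we have $b\wedge\st_n(a)=0$, so admissible sequences are developments by Lemma~\ref{lem: development}. Admissibility is too strong to serve as a definition of Moore frames: for spaces it is the hypothesis of Moore's metrization theorem \cite[Thm.~5.4.2]{Eng89}.
\end{remark}

The proof of the next theorem follows Bing's \cite{Bin51}, with transfinite induction replacing the use of points.

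\begin{theorem} \label{thm: Bing}
A frame is metrizable iff it is a collectionwise normal Moore frame.
\end{theorem}

\begin{proof}
A countable basis of a uniformity is an admissible sequence. So the left-to-right implication follows from Remark~\ref{rem: admissible} and Theorem~\ref{thm: known}.

Conversely, let $L$ be regular and collectionwise normal, with development $(C_n)$. By Theorem~\ref{thm: known}(1) and the definition of a development, it is enough to refine each cover $\{a_\alpha\mid\alpha<\kappa\}$ by a cover that is a countable union of discrete families. Put
\[
f_{\alpha,n}=\st_n(a_\alpha)\vee\bigvee_{\beta<\alpha}a_\beta.
\]
If $c\in C_n$ and $c\not\le f_{\alpha,n}$, then $c\le a_\alpha$, so $c\le f_{\beta,n}$ for all $\beta>\alpha$. Therefore, $(f_{\alpha,n})_{\alpha<\kappa}$ is co-discrete for each $n$. Choose discrete families $(u_{\alpha,n})_{\alpha<\kappa}$ with $u_{\alpha,n}\vee f_{\alpha,n}=1$. Since $a_\alpha\vee f_{\alpha,n}=1$, we may assume that $u_{\alpha,n}\le a_\alpha$.

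Let $y$ be the join of all the $u_{\alpha,n}$. If $a_\beta\le y$ for all $\beta<\alpha$, then $y\vee\st_n(a_\alpha)=1$ for every $n$, so $a_\alpha\le y$ by Lemma~\ref{lem: development}. By induction, $y=1$.
\end{proof}

\section{Is a normal Moore frame metrizable?} \label{sec: Moore}

In this section we show that collectionwise normality cannot be weakened to normality in Theorem~\ref{thm: Bing}.

Let $H$ be the set of hereditarily countable sets. Then $|H|=\cont$, and the elements of $H$ are exactly the countable subsets of $H$. We call $\mathcal D\subseteq H$ \emph{cofinal} if each element of $H$ is a subset of some member of $\mathcal D$. Since $H$ is closed under countable unions, if $H=\bigcup_{n<\omega}\mathcal D_n$, then some $\mathcal D_n$ is cofinal.

Let $T\subseteq H$ be the tree of finite sequences of elements of $H\times H$, and let $T_n$ be the set of nodes of length $n$. We write a node $s\in T_n$ as
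\[
s=\big\langle(D_0(s),z_0(s)),\dots,(D_{n-1}(s),z_{n-1}(s))\big\rangle.
\]
We say that $s$ \emph{lists} $z$ if $z=z_k(s)$ for some $k<n$. If $n\ge1$, then $\rk(s)<\omega_1$ denotes the set-theoretic rank of $D_0(s)$. Each node counts as an extension of itself, and an \emph{upset} is a subset of $T$ closed under extensions.

\begin{definition}
An upset $A$ is \emph{saturated} if the following hold for all $s\in T$ and $z\in H$.
\begin{enumerate}
\item[(S1)] If all immediate successors of $s$ are in $A$, then $s\in A$.
\item[(S2)] If all extensions of $s$ that list $z$ are in $A$, then $s\in A$.
\end{enumerate}
Let $F$ be the set of saturated upsets.
\end{definition}

The set $F$ is closed under intersections. Let $A\in F$, let $B$ be an upset, and let $B\to A$ be the set of nodes all of whose extensions in $B$ lie in $A$. We check that $B\to A$ is saturated. Suppose all immediate successors of $s$ are in $B\to A$. Then proper extensions of $s$ in $B$ lie in $A$, and if $s\in B$, then $s\in A$ by (S1). Suppose all extensions of $s$ listing $z$ are in $B\to A$, and $t\in B$ extends $s$. Then all extensions of $t$ listing $z$ are in $A$, so $t\in A$ by (S2).

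Thus, $F$ is a sublocale of the frame of upsets \cite[Ch.~III]{PP12}. So $F$ is a frame, and the map $\nu$ sending an upset to the least saturated upset containing it is a frame homomorphism onto $F$. Let $\hat s\in F$ be the image under $\nu$ of the set of extensions of $s$. The elements $\hat s$ form a base of $F$, and $\nu(A)=\bigvee_{s\in A}\hat s$ for each upset $A$. We have $\hat t\le\hat s$ if $s\subseteq t$, and $\hat s\wedge\hat t=0$ if $s,t$ are incomparable. By (S1) and (S2), for $n\ge|s|$ and $z\in H$,
\begin{equation} \label{eq: covers}
\hat s=\bigvee\{\hat t\mid s\subseteq t\in T_n\}=\bigvee\{\hat t\mid s\subseteq t \mbox{ and } t \mbox{ lists } z\}.
\end{equation}
The frame $F$ has no points, since by (\ref{eq: covers}) a point would determine a branch of $T$ that lists every element of $H$.

\begin{definition}
An \emph{edge} of length $n\ge1$ is a pair $\{s,t\}\subseteq T_n$ such that $\rk(s)\ne\rk(t)$ and the following hold for all $k,a,b<n$.
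\begin{enumerate}
\item[(E1)] $s\res k$ and $t\res k$ belong to $D_k(s)\cap D_k(t)$.
\item[(E2)] If $z_a(s)$ and $z_b(t)$ have the same intersection with $D_k(s)\cap D_k(t)$, then $s\res k\in z_a(s)$ iff $t\res k\in z_a(s)$.
\end{enumerate}
Let $Q$ be the set of edges, and let $Q(s)$ be the set of edges that have a member extending $s$.
\end{definition}

In the presence of (E1), condition (E2) is symmetric in $s$ and $t$. The following lemma shows that there are many edges. Its good nodes correspond to the full sets of Navy and Fleissner (see \cite{Fle84}).

\begin{lemma} \label{lem: edges}
If $A$ is an upset with $\nu(A)=1$, then some edge is contained in $A$.
\end{lemma}

\begin{proof}
Call $s$ \emph{$0$-good} if $s\in A$. Call $s$ \emph{$(n+1)$-good} if the set of those $D\in H$ such that $s^\frown(D,z)$ is $n$-good for some $z$ is cofinal. Call $s$ \emph{good} if it is $n$-good for some $n$. As one of countably many sets covering $H$ is cofinal, we have:
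\begin{itemize}
\item[($*$)] If for each $D\in H$ there is $z$ such that $s^\frown(D,z)$ is good, then $s$ is $n$-good for some $n\ge1$.
\end{itemize}
Let $B$ be the set of nodes all of whose extensions are good. Then $B$ is an upset containing $A$, and it satisfies (S1) by ($*$). To verify (S2), suppose that all extensions of $s$ listing $z$ are in $B$. If $t$ extends $s$, then $t^\frown(D,z)\in B$ for every $D$, so $t$ is good by ($*$). Thus, $s\in B$. Since $B$ is saturated and $\nu(A)=1$, we get $B=T$. By ($*$), the empty node is $n$-good for some $n\ge1$.

We construct nodes $s_i\in T_n$, for $i<\omega$, simultaneously. Suppose $k<n$ and each $s_i\res k$ is defined and $(n-k)$-good. Choose $D_k(s_i)\supseteq\{s_l\res k\mid l<\omega\}$ and $z_k(s_i)$ so that $s_i\res(k+1)$ is $(n-k-1)$-good. When $k=0$ we also arrange that $D_0(s_i)\in D_0(s_{i+1})$. Then the $s_i$ belong to $A$, the ordinals $\rk(s_i)$ are distinct, and each pair of the $s_i$ satisfies (E1).

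Suppose that no such pair is an edge. Color each pair $i<l$ with a triple $(k,a,b)$ for which (E2) fails with $s=s_i$ and $t=s_l$. There are finitely many colors, so by Ramsey's theorem there are $i<l<p$ such that the three pairs have the same color $(k,a,b)$. The set $P=\{s_i\res k,\,s_l\res k,\,s_p\res k\}$ is contained in each of $D_k(s_i)$, $D_k(s_l)$, $D_k(s_p)$. Therefore,
\[
z_a(s_i)\cap P=z_b(s_p)\cap P=z_a(s_l)\cap P.
\]
This set contains exactly one of $s_i\res k,\,s_l\res k$, exactly one of $s_i\res k,\,s_p\res k$, and exactly one of $s_l\res k,\,s_p\res k$. This is impossible.
\end{proof}

We now attach the edges to $F$ as isolated points. For $U\subseteq Q$, put
\[
\varphi(U)=\bigvee\{\hat s\mid Q(s)\subseteq U\}.
\]
We have $Q(\varnothing)=Q$, and $Q(t)\subseteq Q(s)$ whenever $s\subseteq t$. Hence $\varphi$ preserves finite meets, and
\[
M=\{(a,U)\in F\times\mathcal P(Q)\mid a\le\varphi(U)\}
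\]
is a subframe of $F\times\mathcal P(Q)$. It contains $N(s)=(\hat s,Q(s))$ for $s\in T$ and $e_q=(0,\{q\})$ for $q\in Q$. If $(a,U)\in M$, then $a$ is the join of the elements $\hat t\wedge\hat s$ with $\hat t\le a$ and $Q(s)\subseteq U$. Taking the longer of $s$ and $t$ when they are comparable, we see that
\begin{equation} \label{eq: base}
a=\bigvee\{\hat s\mid N(s)\le(a,U)\}.
\end{equation}
Thus, the elements $N(s)$ and $e_q$ form a base of $M$.

\begin{lemma} \label{lem: separate}
For each $Z\subseteq T_k$ there is a complemented $c_Z\in M$ that is below $\bigvee_{t\in Z}N(t)$ and has first coordinate $\bigvee_{t\in Z}\hat t$.
\end{lemma}

\begin{proof}
Let $A$ be the set of nodes $s$ with $|s|>k$ that list $Z\cap D_k(s)$. Put $A_0=\{s\in A\mid s\res k\in Z\}$ and $A_1=A\setminus A_0$, and let $(a_i,U_i)=\bigvee_{s\in A_i}N(s)$. By (\ref{eq: covers}), for each $t\in T_{k+1}$ the element $\hat t$ is the join of the $\hat s$ with $t\subseteq s\in A$. Therefore, $a_0=\bigvee_{t\in Z}\hat t$ and $a_1=\bigvee_{t\in T_k\setminus Z}\hat t$. These are complements of each other in $F$.

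Suppose an edge lies in $Q(s)\cap Q(s')$, where $s\in A_0$ and $s'\in A_1$. Since $s$ and $s'$ are incomparable, the edge is $\{u,v\}$ with $s\subseteq u$ and $s'\subseteq v$. Then $u$ lists $Z\cap D_k(u)$ and $v$ lists $Z\cap D_k(v)$, and these two sets have the same intersection with $D_k(u)\cap D_k(v)$. By (E1) and (E2), $u\res k\in Z$ iff $v\res k\in Z$, which is false.

Thus, $U_1\subseteq Q\setminus U_0$. So $(a_1,Q\setminus U_0)$ belongs to $M$, and it is a complement of $c_Z:=(a_0,U_0)$.
\end{proof}

\begin{theorem} \label{thm: Moore}
The frame $M$ has weight $\cont$ and the following properties.
\begin{enumerate}
\item Each element of $M$ is a countable join of complemented elements. Hence, $M$ is zero-dimensional and perfectly normal.
\item $M$ has a development $(C_n)$ such that each $C_n$ is locally countable and any three distinct members of $C_n$ have meet $0$.
\item $M$ is not collectionwise normal, and this is witnessed by a co-discrete family of size $\aleph_1$.
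\end{enumerate}
In particular, $M$ is a normal Moore frame that is not metrizable.
\end{theorem}

\begin{proof}
The base described above has size at most $\cont$. There are $\cont$ edges of length $1$, since for these (E2) is automatic. So $M$ has $\cont$ atoms, and its weight is $\cont$.

(1). Let $(a,U)\in M$. Let $Z_k=\{t\in T_k\mid N(t)\le(a,U)\}$, and let $U_k$ be the set of edges in $U$ of length $k$. Since $Q(s)$ misses $U_k$ for $s\in T_{k+1}$, the pair $(1,Q\setminus U_k)$ belongs to $M$, and it is a complement of $(0,U_k)$. By (\ref{eq: base}) and Lemma~\ref{lem: separate}, $(a,U)$ is the join of the elements $c_{Z_k}$ and $(0,U_k)$. Now apply Lemma~\ref{lem: clopen}.

(2). Put
\[
C_n=\{N(s)\mid s\in T_n\}\cup\{e_q\mid q \mbox{ has length less than } n\}.
\]
An edge $\{u,v\}$ of length at least $n$ lies in $Q(s)$, for $s\in T_n$, iff $s\in\{u\res n,v\res n\}$. A shorter edge lies in no such $Q(s)$. The elements $\hat s$ with $s\in T_n$ form a disjoint cover of $F$. Thus, $C_n$ is a cover in which any three distinct members have meet $0$.

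Let $s\in T_{n+1}$ and $t\in T_n$ with $t\ne s\res n$. If $N(s)$ meets $N(t)$, then there is an edge $\{u,v\}$ with $s\subseteq u$ and $t\subseteq v$. By (E1), $t$ belongs to the countable set $D_n(u)=D_n(s)$. Also, $N(s)$ meets no $e_q\in C_n$, and each $e_q$ meets at most two members of $C_n$. So $C_{n+1}$ witnesses that $C_n$ is locally countable.

To see that $(C_n)$ is a development, let $x=(a,U)$ and $y=(b,V)$ satisfy $y\vee\st_n(x)=1$ for every $n$. If $q\in U$ and $n$ exceeds the length of $q$, then $e_q$ is the only member of $C_n$ that meets $e_q$, and $e_q\le x$. So $e_q\wedge\st_n(x)=0$, and hence $q\in V$. If $N(s)\le x$ and $n=|s|$, then the first coordinate of $\st_n(x)$ does not meet $\hat s$, so $\hat s\le b$. By (\ref{eq: base}), $x\le y$, and Lemma~\ref{lem: development} applies.

(3). For $\alpha<\omega_1$, put
\[
f_\alpha=\Big(\bigvee\{\hat t\mid t\in T_1,\ \rk(t)\ne\alpha\},\ Q\Big).
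\]
The cover $C_1$ witnesses that $(f_\alpha)$ is co-discrete. Suppose that $u_\alpha=(a_\alpha,U_\alpha)$ is a disjoint family with $u_\alpha\vee f_\alpha=1$. Let $A$ be the upset of nonempty nodes $s$ with $Q(s)\subseteq U_{\rk(s)}$. If $t\in T_1$ and $\rk(t)=\alpha$, then $\hat t\le a_\alpha\le\varphi(U_\alpha)$, so $\hat t$ is the join of the $\hat s$ with $t\subseteq s\in A$. Therefore, $\nu(A)=1$. By Lemma~\ref{lem: edges}, there is an edge $\{s,t\}\subseteq A$. It belongs to $U_{\rk(s)}\cap U_{\rk(t)}$, although $\rk(s)\ne\rk(t)$. This contradiction proves (3).

The last statement follows from Theorem~\ref{thm: known}(2).
\end{proof}

We conclude this section with the pointfree form of the countably paracompact Moore space problem.

\begin{theorem} \label{thm: Wage}
There is a zero-dimensional, countably paracompact Moore frame of weight at most $\cont$ that is not normal.
\end{theorem}

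\begin{proof}
Let $Q'$ be the set of ordered pairs $(u_0,u_1)$ such that $\{u_0,u_1\}$ is an edge. For $i<2$, put
\[
Q_i(s)=\{(u_0,u_1)\in Q'\mid s\subseteq u_i\},\qquad\varphi_i(U)=\bigvee\{\hat s\mid Q_i(s)\subseteq U\}.
\]
Let $M'$ be the subframe of $F\times F\times\mathcal P(Q')$ of all $(a_0,a_1,U)$ with $a_i\le\varphi_i(U)$ for $i<2$. As for $M$, a base consists of the elements
\[
N_0(s)=(\hat s,0,Q_0(s)),\qquad N_1(s)=(0,\hat s,Q_1(s)),
\]
where $s$ is nonempty, and the complemented atoms $(0,0,\{q\})$. The argument for Theorem~\ref{thm: Moore}(2), applied to each of the two copies of $F$, gives a development. Its $n$th cover consists of the $N_i(s)$ with $s\in T_n$ and the atoms given by pairs of length less than $n$.

Define a frame homomorphism $d:M\to M'$ by $d(a,U)=(a,a,U')$, where $U'$ consists of both orderings of the edges in $U$. For nonempty $s$, the element $d(N(s))$ is the join of $N_0(s)$ and $N_1(s)$, and these are disjoint because the two members of an edge have different $\rk$. So $d(c_{\{s\}})\wedge N_i(s)$ is complemented, and it differs from $N_i(s)$ only in the last coordinate. Thus, $M'$ is zero-dimensional.

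Let $\{x_n\mid n<\omega\}$ be a cover of $M'$. Write $x_0\vee\dots\vee x_n=(a_0^n,a_1^n,U^n)$, and let $y_n$ be the largest element of $M$ with $d(y_n)\le x_0\vee\dots\vee x_n$. Each $e_q$ is below some $y_n$. The element $a_0^n\wedge a_1^n$ is below $\varphi_0(U^n)\wedge\varphi_1(U^n)$, so it is a join of elements $\hat s$ with $Q_0(s)\cup Q_1(s)\subseteq U^n$. For these $s$ we have $N(s)\le y_n$. Since $\bigvee_n(a_0^n\wedge a_1^n)=1$, the $y_n$ form a cover of $M$. By Lemma~\ref{lem: clopen}, there is a disjoint cover $(p_l)$ of $M$ with $p_l\le y_{n(l)}$ for suitable $n(l)$. The elements $d(p_l)\wedge x_n$ with $n\le n(l)$ form a locally finite cover refining $\{x_n\}$. Thus, $M'$ is countably paracompact.

Finally, $(0,1,Q')\vee(1,0,Q')=1$. If $M'$ were normal, there would be disjoint $U_0,U_1\subseteq Q'$ with $\varphi_0(U_0)=\varphi_1(U_1)=1$. Then the upset
\[
A=\{s\mid Q_0(s)\subseteq U_0 \mbox{ and } Q_1(s)\subseteq U_1\}
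\]
satisfies $\nu(A)=1$. By Lemma~\ref{lem: edges}, it contains an edge $\{s,t\}$. But then $(s,t)\in U_0\cap U_1$, a contradiction.
\end{proof}

\section{How small can a counterexample be?} \label{sec: Cohen}

In view of Theorem~\ref{thm: Dowker}, one might expect a nonmetrizable normal Moore frame of weight $\aleph_1$ to exist in ZFC. In this section we show that ZFC does not provide one. The finite sets of conditions used below are a form of Dow's endowments \cite{DTW90}. In the argument for spaces they are applied at each point. We apply them instead inside each nonempty closed sublocale.

We write ${\rm Fn}(J,2)$ for the set of finite partial functions from $J$ to $2$, ordered by reverse inclusion.

\begin{theorem} \label{thm: Cohen}
Let $\lambda$ be a strong limit cardinal of uncountable cofinality in $V$, and let $G$ be ${\rm Fn}(\lambda,2)$-generic over $V$. Then in $V[G]$ we have $\cont=\lambda$, and every normal frame of weight less than $\cont$ is collectionwise normal.
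\end{theorem}

\begin{proof}
Since $\lambda^\omega=\lambda$ in $V$, we have $\cont=\lambda$ in $V[G]$. In $V[G]$, let $L$ be a normal frame with base $\{b_\xi\mid\xi<\kappa\}$, where $\omega\le\kappa<\lambda$, and let $(f_i)$ be co-discrete. We may take the witnessing cover to consist of basic elements, so at most $\kappa$ of the $f_i$ differ from $1$. We may therefore assume that the index set is $\kappa$. Write $\eta\sqsubseteq\xi$ if $b_\eta\le b_\xi$, and $\eta\perp\xi$ if $b_\eta\wedge b_\xi=0$. For $i<\kappa$ and $S\subseteq\kappa$, put
\[
I_i=\{\xi\mid b_\xi\le f_i\},\qquad\Phi(S)=\Big\{\xi\ \Big|\ b_\xi\le\bigvee_{\eta\in S}b_\eta\Big\}.
\]

We first find an intermediate model containing these data. Fix a name $\dot\Phi$ for $\Phi$ that is forced to be a map from $\mathcal P(\kappa)$ to itself. In $V$, choose for each nice name $\dot S$ for a subset of $\kappa$ a nice name $\dot S'$ that is forced to equal $\dot\Phi(\dot S)$. By the countable chain condition, each nice name involves at most $\kappa$ coordinates. Let $\mu=(2^\kappa)^V<\lambda$. At most $\mu$ nice names have all their coordinates in a given set of size $\mu$. Taking the union of a chain of length $\kappa^+$, we obtain in $V$ a set $J\subseteq\lambda$ of size $\mu$ such that $\dot S'$ has its coordinates in $J$ whenever $\dot S$ does. We also put into $J$ the coordinates of nice names for $\sqsubseteq$, $\perp$, and $\{(i,\xi)\mid\xi\in I_i\}$.

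The model $V'=V[G\cap{\rm Fn}(J,2)]$ then contains $\sqsubseteq$, $\perp$, the sequence $(I_i)$, and the restriction of $\Phi$ to $\mathcal P(\kappa)\cap V'$. So it contains the sequence of the families
\[
\mathcal R_i=\{\kappa\setminus\Phi(S)\mid I_i\subseteq S\subseteq\kappa,\ S\in V'\}.
\]
After renaming coordinates, $V[G]$ is a generic extension of $V'$ by $\mathbb P={\rm Fn}(\lambda,2)$.

In $V[G]$, for each $g:\kappa\to2$ there are $\sqsubseteq$-downward closed sets $S_0,S_1\subseteq\kappa$ such that:
\begin{enumerate}
\item[(a)] $\eta\perp\zeta$ for all $\eta\in S_0$ and $\zeta\in S_1$;
\item[(b)] if $i<\kappa$ and $\xi\in R\in\mathcal R_i$, then there is $\eta\in R\cap S_{g(i)}$ with $\eta\sqsubseteq\xi$.
\end{enumerate}
Indeed, (\ref{eq: split}) and normality give $u_0,u_1$ with $u_0\wedge u_1=0$ and $u_{g(i)}\vee f_i=1$ for all $i$. Put $S_\varepsilon=\{\xi\mid b_\xi\le u_\varepsilon\}$. Then (a) is clear. In (b) we have $R=\{\xi\mid b_\xi\not\le y\}$ for some $y\ge f_i$. From $u_{g(i)}\vee y=1$ and $b_\xi\not\le y$ it follows that $b_\xi\wedge u_{g(i)}\not\le y$. So some $b_\eta\le b_\xi\wedge u_{g(i)}$ is not below $y$, as required.

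The statement just proved has its parameters in $V'$. By the homogeneity of $\mathbb P$, it is forced over $V'$ by the empty condition. We now work in $V'$. Choose names $\dot S_0,\dot S_1$ that are forced to be such sets when $g$ is the restriction of the generic function to $\kappa$. Say that $p\in\mathbb P$ \emph{accepts $\eta$ for $i$} if $i\in\dom\, p$ and $p$ forces $\eta\in\dot S_{p(i)}$. In that case $p$ also accepts each $\eta'\sqsubseteq\eta$ for $i$. By (b), for $\xi\in R\in\mathcal R_i$ and $p\in\mathbb P$, some extension of $p$ accepts for $i$ some $\eta\in R$ with $\eta\sqsubseteq\xi$.

Call a finite set $E\subseteq\mathbb P$ \emph{$n$-dense} if each condition of size at most $n$ is compatible with a member of $E$. We claim:
\begin{itemize}
\item[($\dagger$)] For $\xi\in R\in\mathcal R_i$ and $n<\omega$, there are $\eta\in R$ with $\eta\sqsubseteq\xi$ and an $n$-dense set of conditions that accept $\eta$ for $i$.
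\end{itemize}
To see this, we build finite sets $\varnothing=X_0\subseteq\dots\subseteq X_{n+1}\subseteq\lambda$ and a finite $\sqsubseteq$-decreasing sequence in $R$ starting at $\xi$. Given $X_k$, go through the functions $e:X_k\to2$ one at a time. For each $e$, add a term to the sequence and choose an extension $q_e$ of $e$ that accepts this term for $i$. Let $X_{k+1}$ be the union of the domains of these $q_e$. All the chosen conditions accept the last term $\eta$ of the sequence. If $r$ has size at most $n$, then $\dom\, r$ misses $X_{k+1}\setminus X_k$ for some $k\le n$. If $e:X_k\to2$ is compatible with $r$, then so is $q_e$. This proves ($\dagger$).

Let $P_i$ be the set of $\eta<\kappa$ for which there are $m<\omega$ and sets $E',E''$ of conditions accepting $\eta$ for $i$ such that $E'$ is $2$-dense, the members of $E'$ have size at most $m$, and $E''$ is $(m+2)$-dense. Applying ($\dagger$) twice, we see that $P_i$ intersects every nonempty $R\in\mathcal R_i$.

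Let $i\ne l$, let $\eta\in P_i$ with witnesses $m_1,E_1',E_1''$, and let $\zeta\in P_l$ with witnesses $m_2,E_2',E_2''$. By symmetry, assume $m_1\le m_2$. Put $r=\{(i,0),(l,1)\}$. Choose $p\in E_1'$ compatible with $r$, and then $q\in E_2''$ compatible with $p\cup r$. Then $p(i)=0$ and $q(l)=1$, so $p\cup q$ forces $\eta\in\dot S_0$ and $\zeta\in\dot S_1$. By (a), $\eta\perp\zeta$.

Returning to $V[G]$, put $v_i=\bigvee_{\eta\in P_i}b_\eta$. We have just seen that $(v_i)$ is disjoint. The set $\kappa\setminus\Phi(P_i\cup I_i)$ belongs to $\mathcal R_i$ and misses $P_i$, so it is empty. Thus, $v_i\vee f_i=1$, and Lemma~\ref{lem: disjoint} completes the proof.
\end{proof}

Combining Theorems~\ref{thm: Bing}, \ref{thm: Moore}, and~\ref{thm: Cohen}, we obtain the following.

\begin{corollary} \label{cor: sharp}
In ZFC, the least weight of a nonmetrizable normal Moore frame is at most $\cont$. It is consistent with ZFC that this least weight equals $\cont$, with $\cont$ arbitrarily large.
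\end{corollary}

\end{document}
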